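\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the outdegree threshold for directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ell$ be a large multiple of $3$ and let $k$ be its least non-divisor exceeding~$2$. Grzesik, Jaworska and Kuc recently showed that minimum outdegree $(n+k-1)/k$ forces a directed cycle of length $\ell$ in an oriented graph with a large number $n$ of vertices, and that this is optimal outside four residue classes of $\ell$. We give a short elementary proof of their theorem. It needs no regularity lemma, no partial result on the Caccetta--H\"aggkvist conjecture and no stability analysis.
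\end{abstract}

\section{Introduction}

The study of short cycles in oriented graphs of large outdegree has been guided since 1978 by the following conjecture.

\begin{conj}[Caccetta, H\"aggkvist \cite{CH}]
If all outdegrees in an $n$-vertex oriented graph are at least $n/\ell$, then some directed cycle in it has at most $\ell$ vertices.
\end{conj}

Kelly, K\"uhn and Osthus~\cite{KKO} raised the question of what happens when the length is prescribed exactly. For $\ell\ge4$, we write throughout
\[
k=k(\ell):=\min\{j\ge 3 : j\nmid \ell\}.
\]
Blow-ups of the directed $k$-cycle have no cycle of length $\ell$, which suggests the answer.

\begin{conj}[Kelly, K\"uhn, Osthus \cite{KKO}]\label{con:KKO}
Fix $\ell\ge4$. If $n$ is large and all indegrees and outdegrees in an $n$-vertex oriented graph exceed $n/k$, then the graph has a directed cycle of length $\ell$.
\end{conj}

They settled the case $k=3$. Asymptotic results for larger $k$ appeared in \cite{KKO,KOP}, and Grzesik and Volec~\cite{GV} found the exact threshold for every $\ell\geq4$. It agrees with Conjecture~\ref{con:KKO} up to an additive constant. With no assumption on the indegrees, the case $k=3$ is due to Czygrinow, Molla, Nagle and Oursler~\cite{CMNO}. For multiples of $3$, Grzesik, Jaworska and Kuc~\cite[Theorem~1.4]{GJK} proved the following theorem under the assumption $\ell>20k^2$.

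\begin{theorem}\label{thm:main}
Let $\ell$ be a multiple of $3$ with $\ell>10k^2$, and let $n$ be large in terms of $\ell$.
\begin{enumerate}
\item[(i)] Every $n$-vertex oriented graph $G$ with $\delta^+(G)\ge \frac{n+k-1}{k}$ has a directed cycle of length~$\ell$.
\item[(ii)] If $\ell\not\equiv3,6 \pmod{12}$, $\ell\not\equiv 24,48\pmod{60}$ and $n\equiv2\pmod k$, then some $n$-vertex oriented graph $G$ with $\delta^+(G)=\frac{n+k-2}{k}$ has no such cycle.
\end{enumerate}
\end{theorem}

For the four classes excluded in (ii), a separate result \cite[Theorem~1.5]{GJK} lowers the additive term in (i). We do not reprove that refinement.

The proof of (i) in \cite{GJK} first shows that a counterexample is close to a blow-up of the $k$-cycle. This takes the regularity lemma, a girth bound resting on the flag algebra computation of Hladk\'y, Kr\'al' and Norin~\cite{HKN}, and two stability arguments, one for each parity of $\ell$. We show that no global structure is needed. Maximizing a linear function over induced subgraphs gives an expanding subgraph that still satisfies the exact degree bound. In this subgraph we assemble the cycle around a blow-up of a \emph{path} of constant size. Apart from Sylvester's solution of the two-coin problem and the bound on the number of edges of a bipartite graph, everything is proved below.

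Several ingredients come from earlier work. Growing balls in a minimal subgraph goes back to Chv\'atal and Szemer\'edi~\cite{CS} and Shen~\cite{Shen}. K\"uhn, Osthus and Young~\cite{KOY} found highly connected subgraphs under an outdegree condition, and Lemma~\ref{lem:hubs} is a robust form of \cite[Claim~4.3]{GJK}. Combining the coin problem with a sumset of remainders is the strategy of \cite{GV,GJK}. From \cite{GJK} we also take the count of outneighbors of $k$ vertices, the treatment of odd $\ell$ by a parity-changing path and a check modulo $4$, and the extremal graphs. What is new is the way Lemmas~\ref{lem:expander} and~\ref{lem:blowup} let these arguments run without a structure theorem.

Section~\ref{sec:prelim} fixes the notation and records two arithmetic facts. Part~(ii) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:constr} and part~(i) in Section~\ref{sec:proof}.

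\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

An \emph{oriented graph} is a directed graph with no loops and at most one arc between any two vertices. Paths, walks and cycles are directed. The \emph{length} of a path is its number of arcs, and its \emph{order} is its number of vertices. \emph{Disjoint} means vertex-disjoint. We write $N^+(v)$ and $d^+(v)$ for the outneighborhood and the outdegree of $v$, and $\delta^+(G)$ for the minimum outdegree. For a set $X$ of vertices, $G[X]$ is the induced subgraph and $N^+(X)=\bigcup_{x\in X}N^+(x)$. Finally, $[j]=\{1,\dots,j\}$.

From now on $3\mid\ell$, so $k\ge4$. If $\ell$ is odd, then $k=4$. If $\ell$ is even, then all of $1,\dots,k-1$ divide $\ell$. In both cases $k$ is a prime power.

\subsection{Frobenius Coin Problem}

Sylvester~\cite{Syl} showed that for coprime positive integers $a$ and $b$, every integer that is at least $(a-1)(b-1)$ is a nonnegative integer combination of $a$ and $b$. Dividing by the greatest common divisor gives the following.

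\begin{prop}\label{prop:coin}
Let $a,b$ be positive integers and $p=\gcd(a,b)$. Every multiple of $p$ that is at least $(a-1)(b-1)/p$ equals $xa+yb$ for some integers $x,y\ge0$.
\end{prop}

\subsection{Sumsets}

The next lemma is essentially in \cite{GV}, where it is derived from Kneser's theorem. We prove it by the classical transform argument for the Cauchy--Davenport theorem (see \cite{Nat}).

\begin{lemma}\label{lem:sumset}
Let $\ell$ be even. If $A_1,\dots,A_q\subseteq\Z_k$ all contain $0$ and $\sum_h(|A_h|-1)\ge k-1$, then $\ell\in A_1+\dots+A_q$.
\end{lemma}

\begin{proof}
We claim that $|A+B|\ge|A|+|B|-1$ whenever $0\in A\cap B$ and $\ell\notin A+B$. This suffices: if $\ell\notin A_1+\dots+A_q$, then iterating the claim shows that this sumset has $k$ elements, which is absurd.

We use induction on $|B|$, the case $B=\{0\}$ being clear. A non-zero subgroup of $\Z_k$ is generated by an integer in $[k-1]$, so it contains $\ell$. Thus $A$ contains no such subgroup, and hence $A+B\not\subseteq A$. Take $a\in A$ with $B+a\not\subseteq A$, and put $A'=A\cup(B+a)$ and $B'=B\cap(A-a)$. Then $0\in A'\cap B'$, $A'+B'\subseteq A+B$, $|A'|+|B'|=|A|+|B|$ and $|B'|<|B|$. The induction hypothesis for $A'$ and $B'$ gives the claim.
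\end{proof}

\section{Constructions}\label{sec:constr}

The graphs below are those of \cite{GJK}, described in a single step.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We first find $r_1,\dots,r_{k-2}\in\{3,\dots,k-1\}$ with no subsum congruent to $\ell$ modulo $k$. Let $r\in[k-1]$ be coprime to $k$, and define $a\in[k-1]$ by $ar\equiv\ell\pmod k$. Take $a-1$ copies of $r$ and $k-1-a$ copies of $k-r$. Every subsum is congruent to $cr$ for some $c$ with $a-k<c<a$, and so not to $\ell$.

It remains to choose $r$ so that all terms are at least $3$. If $k\ge7$, then $k$ is a prime power, so one of $r=3$ and $r=4$ is coprime to $k$ and has $k-r\ge3$. Otherwise the assumptions leave $(k,\ell\bmod k)\in\{(4,1),(5,1),(5,2)\}$. Then $r=k-(\ell\bmod k)\geq3$ gives $a=k-1$, and no copy of $k-r$ is used.

Put $d=(n+k-2)/k$. Take disjoint sets $V_j$, $j\in\Z_k$, with $|V_j|=d-|\{h:r_h=j\}|$, and all arcs from $V_j$ to $V_{j+1}$. Choose distinct $v_1,\dots,v_{k-2}\in V_0$ and, for each $h$, add all arcs from $V_{r_h-1}$ to $v_h$. As $2\le r_h-1\le k-2$, these arcs join previously non-adjacent vertices, so the graph is oriented. It has $kd-(k-2)=n$ vertices, and every outdegree equals $d$.

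An original arc increases the index $j$ by $1$, and an added arc into $v_h$ increases it by $1-r_h$. A cycle enters each $v_h$ at most once, so its length is congruent modulo $k$ to a subsum of $r_1,\dots,r_{k-2}$. In particular, its length is not $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:proof}

In Subsection~\ref{sub:hubs} we find many vertices that can be reached quickly from everywhere. In Subsection~\ref{sub:frame} we use them to define \emph{links}, which are paths that can be joined into a cycle in any order. Subsection~\ref{sub:rem} provides a few links whose total order is $\ell$ modulo $k$, and Subsection~\ref{sub:end} supplies the remaining length. All asymptotics refer to $n\to\infty$ with $\ell$ fixed.

\subsection{Expansion and short paths}\label{sub:hubs}

\begin{lemma}\label{lem:expander}
Let $G'$ be an oriented graph on $N$ vertices with $k\delta^+(G')\ge N+k-1$. Then $G'$ has an induced subgraph $G$, with a vertex set $V$ of size $n\ge N/k^2$, such that
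\begin{enumerate}
\item[(a)] $k\delta^+(G)\ge n+k-1$;
\item[(b)] every non-empty $X\subseteq V$ has a vertex with at least $\frac{n-|X|}{k+1}$ outneighbors in $V\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ maximize $\varphi(X)=(k+1)\delta^+(G'[X])-|X|$ over the non-empty sets $X\subseteq V(G')$, and put $G=G'[V]$. Then $kn\ge\varphi(V)\ge\varphi(V(G'))\ge N/k$. The middle inequality also gives $\delta^+(G')-\delta^+(G)\le\frac{N-n}{k+1}\le\frac{N-n}{k}$, which implies (a). For $X\subseteq V$, the inequality $\varphi(X)\le\varphi(V)$ reads $\delta^+(G)-\delta^+(G[X])\ge\frac{n-|X|}{k+1}$. So a vertex of minimum outdegree in $G[X]$ satisfies (b).
\end{proof}

It is therefore enough to find the cycle in a large graph $G$ satisfying (a) and (b), and we fix such a graph. Call a set of vertices \emph{small} if its size is at most $n^{1/3}$.

\begin{defn}
The \emph{ball} $B_i(u)$ is the set of vertices $v$ such that, for every small set $S$, some path from $u$ to $v$ has length at most $i$ and no internal vertex in $S$. A vertex $y$ is a \emph{hub} if $y\in B_{2k}(v)$ for all $v\in V$.
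\end{defn}

Note that $u\in B_i(u)\subseteq B_{i+1}(u)$. A walk from $u$ to $v$ can be shortened to a path without creating new internal vertices, so the definition may be checked with walks.

\begin{lemma}\label{lem:balls}
For each fixed $i\ge1$ and all $u\in V$, we have $n-|B_i(u)|\le\big(\frac{k}{k+1}\big)^i n+O(n^{2/3})$.
\end{lemma}

\begin{proof}
The case $i=1$ holds because $N^+(u)\subseteq B_1(u)$. Let $X=B_i(u)$ and $M=\lceil n^{2/3}\rceil$. Remove $M$ vertices from $X$ one at a time, each given by (b) applied to what is left of $X$. Each removed vertex has at least $\frac{n-|X|}{k+1}-M$ outneighbors outside $X$.

A vertex with more than $n^{1/3}$ inneighbors in $X$ lies in $B_{i+1}(u)$, since no small set contains all these inneighbors. Counting the arcs from the removed vertices to $V\setminus X$, we get
\[
M\Big(\frac{n-|X|}{k+1}-M\Big)\le M\,|B_{i+1}(u)\setminus X|+n^{4/3}.
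\]
Hence $n-|B_{i+1}(u)|\le\frac{k}{k+1}(n-|X|)+2M$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:hubs}
There are at least $n/10$ hubs.
\end{lemma}

\begin{proof}
As $\big(\frac k{k+1}\big)^k\le\frac49$, every ball $B_k(u)$ has at least $0.55n$ vertices. By double counting, at least $n/10$ vertices $y$ lie in $B_k(u)$ for at least $n/2$ choices of $u$. Take such a $y$, any $v\in V$ and any small set $S$. At least $0.05n$ vertices $u$ satisfy both $u\in B_k(v)$ and $y\in B_k(u)$, so one of them is outside $S$. Through it we obtain a walk from $v$ to $y$ of length at most $2k$ with no internal vertex in $S$. Thus $y$ is a hub.
\end{proof}

\subsection{Links and fans}\label{sub:frame}

\begin{lemma}\label{lem:blowup}
For every constant $m$ and large $n$, there are disjoint sets $W_0,W_1,\dots,W_{k+1}$ of size $m$ such that $W_0$ consists of hubs and $G$ has all arcs from $W_i$ to $W_{i+1}$ for $0\le i\le k$.
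\end{lemma}

\begin{proof}
We use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. Any set $Y$ of $2km$ vertices sends out at least $2mn$ arcs. At most $mn$ of them end at vertices with fewer than $m$ inneighbors in $Y$, so at least $n/(2k)$ vertices have $m$ or more inneighbors in $Y$. By the pigeonhole principle, some $m$ vertices of $Y$ have $\Omega(n)$ common outneighbors.

Apply this to $2km$ hubs to get $W_0$. Given $W_i$, apply it to $2km$ common outneighbors of $W_i$ lying outside $W_0\cup\dots\cup W_i$ to get $W_{i+1}$.
\end{proof}

Fix these sets for a constant $m$ that is large in terms of $\ell$. We call a number, or the size of a set, \emph{bounded} if it is at most a function of $\ell$ that does not depend on $m$ or $n$. A bounded set is small, and each $W_i$ has vertices outside it.

\begin{defn}
A \emph{link} is a path that starts in $W_1$ and ends in $W_0$. A \emph{fan of type} $I\subseteq[k+1]$ consists of a vertex $t\in V$, called its \emph{center}, and one inneighbor $w_i\in W_i$ of $t$ for every $i\in I$.
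\end{defn}

All arcs from $W_0$ to $W_1$ are present, so the end of any link sends an arc to the start of any link. This gives the following.

\begin{obs}\label{obs:join}
If $G$ has pairwise disjoint links of total order $\ell$, then it has a cycle of length $\ell$.
\end{obs}

Fans provide links whose order we can adjust.

\begin{lemma}\label{lem:extend}
Let $S$ be a bounded set, and let $F_1,\dots,F_q$ be a bounded number of disjoint fans outside $S$, of types $I_1,\dots,I_q$. There are disjoint sets $X_1,\dots,X_q\subseteq V\setminus S$ and integers $c_1,\dots,c_q\in[2k+1]$ such that $G[X_h]$ contains a link of order $i+c_h$ for every $i\in I_h$.
\end{lemma}

\begin{proof}
Treat the fans in turn. Call a vertex \emph{used} if it lies in $S$, lies in one of the fans, or has been chosen before. Let $F_h$ have center $t$ and inneighbors $w_i$. Choose unused vertices $x_j\in W_j$ for $0\le j\le k$. Since $x_0$ is a hub, we can then choose a path $P$ from $t$ to $x_0$ of order $c_h\le2k+1$ with no used internal vertex. For $i\in I_h$, the path $x_1\dots x_{i-1}w_iP$ is a link of order $i+c_h$. Let $X_h$ be the set of vertices of these links. Each step uses at most $3k$ new vertices, so the set of used vertices stays bounded.
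\end{proof}

\subsection{Obtaining the right remainder}\label{sub:rem}

The next lemma explains the term $k-1$ in the degree bound.

\begin{lemma}\label{lem:fans}
There are $q\le k-1$ disjoint fans, of types $I_1,\dots,I_q\subseteq[k]$, such that $|I_h|\ge2$ for all $h$ and $\sum_h(|I_h|-1)\ge k-1$.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint fans whose types are two-element subsets of $[k]$. If it has at least $k-1$ members, we are done. Otherwise its vertex set $S$ has size less than $3k$. As $m$ is large, for each $i\in[k]$ there is a set $U_i\subseteq W_i\setminus S$ of $k$ vertices that have the same outneighbors in $S$.

Pick $w_i\in U_i$ for each $i\in[k]$, and let $I(t)=\{i\in[k]:t\in N^+(w_i)\}$ for $t\in V$. By maximality, $|I(t)|\le1$ for $t\notin S$. Therefore, by (a),
\[
\sum_{t\in S}(|I(t)|-1)\ge\sum_{t\in V}(|I(t)|-1)=\sum_{i=1}^kd^+(w_i)-n\ge k-1.
\]
Let $T\subseteq S$ be minimal with $\sum_{t\in T}(|I(t)|-1)\ge k-1$. Then $|I(t)|\ge2$ for all $t\in T$, and $|T|\le k-1$. For $t\in T$ and $i\in I(t)$, all $k$ vertices of $U_i$ are inneighbors of $t$, so we can give $t$ one of its own. This yields disjoint fans with centers $t\in T$ and types $I(t)$.
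\end{proof}

For odd $\ell$ we also need a link of odd order. This is the only step in the proof of (i) that uses the absence of opposite arcs.

\begin{lemma}\label{lem:odd}
Let $k=4$ and let $S$ be a bounded set. There is a link of odd order at most $19$ with at most two vertices in $S$.
\end{lemma}

\begin{proof}
Fix $z\in W_1\setminus S$. Call a path \emph{good} if it starts at $z$, has length at most $10$ and has at most two vertices in $S$. It suffices to find two good paths with the same end $t$ whose lengths have different parities. Indeed, we then pick $y\in W_0$ outside $S$ and both paths, and a path from $t$ to $y$ of length at most $8$ whose internal vertices avoid $S$ and both paths. One of the two concatenations is the required link. So suppose that no two such good paths exist.

Let $A=B_8(z)\setminus S$ and $D=A\cup N^+(A)$. Since $(4/5)^8<1/4$, Lemma~\ref{lem:balls} gives $|A|\ge3n/4$. We claim that for every arc $uv$ with $u\in D$ and $v\ne z$, some good path ends with $uv$. If $u\in A$, take a path from $z$ to $u$ of length at most $8$ with no internal vertex in $S\cup\{v\}$, and append $v$. Otherwise $u\ne z$ and $u$ has an inneighbor $x\in A$, where $x\ne v$ because $G$ is oriented. Take a path from $z$ to $x$ of length at most $8$ with no internal vertex in $S\cup\{u,v\}$, and append $u$ and $v$. This proves the claim.

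Initial segments of good paths are good, so every vertex of $D$ is the end of a good path. Color it by the parity of the length of that path. By our assumption the color is well defined, and by the claim every arc of $G[D\setminus\{z\}]$ joins different colors. Writing $d=|D|$, we see that $G[D]$ has at most $(d-1)^2/4+(d-1)<d(d+2)/4$ arcs. Every arc leaving $D$ starts in $D\setminus A$, and $|D\setminus A|\le d-3n/4\le d/4$. Hence
\[
d\cdot\delta^+(G)<\frac{d(d+2)}4+\frac d4(n-d)=d\cdot\frac{n+2}4,
\]
which contradicts (a).
\end{proof}

\begin{lemma}\label{lem:remainder}
There are disjoint links whose total order $s$ satisfies $s\equiv\ell\pmod k$ and $s\le3k^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:extend} to the fans of Lemma~\ref{lem:fans}, and let $A_h\subseteq\Z_k$ consist of $0$ and the remainders of $i+c_h$ for $i\in I_h$. Since $I_h\subseteq[k]$, we have $|A_h|\ge|I_h|\geq2$, and so $\sum_h(|A_h|-1)\ge k-1$. If $\ell\in A_1+\dots+A_q$, then a suitable choice of at most one link from each $X_h$ proves the lemma, with $s\le(k-1)(3k+1)$. By Lemma~\ref{lem:sumset}, this settles the case of even~$\ell$.

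Now let $\ell$ be odd, so $k=4$, and assume that $\ell\notin A_1+\dots+A_q$. Then $A_h\subseteq\{0,2,-\ell\}$ for all $h$, which forces $q\ge2$. As $2-\ell\equiv\ell\pmod 4$, we cannot take $2$ from one set and $-\ell$ from another. So either all the sets equal $\{0,2\}$ or all equal $\{0,-\ell\}$, and $q=3$. The second option is excluded by $-3\ell\equiv\ell\pmod4$. We thus have three disjoint links, each of order at most $13$ and congruent to $2$ modulo $4$.

Apply Lemma~\ref{lem:odd} with $S$ the set of their vertices. The resulting link of odd order is disjoint from one of the three. Alone or together with that one, it has total order congruent to $\ell$ modulo $4$ and at most $19+13<3k^2$.
\end{proof}

\subsection{Conclusion}\label{sub:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\mathcal L$ be the family of links from Lemma~\ref{lem:remainder}, let $s$ be its total order, and let $S$ be its vertex set.

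Any vertices $w_1\in W_1,\dots,w_{k+1}\in W_{k+1}$ have outdegrees summing to at least $n+n/k$. So at least $n/k^2$ vertices have two or more inneighbors among them. It follows that outside any bounded set there is a fan whose type has two elements. Greedily choose $(3k+2)^2\ell$ disjoint such fans outside $S$, and apply Lemma~\ref{lem:extend}. By the pigeonhole principle, there are positive integers $a<b\le3k+2$ with $b-a\le k$, and $\ell$ disjoint subsets of $V\setminus S$, each containing a link of order $a$ and a link of order $b$.

Let $p=\gcd(a,b)$, so $p\le k$, and note that $(a-1)(b-1)\le3k(3k+1)\le10k^2$.

If $p\mid\ell$, then Proposition~\ref{prop:coin} gives $\ell=xa+yb$ with $x,y\ge0$. As $x+y\le\ell$, we can take $x$ links of order $a$ and $y$ links of order $b$ from distinct subsets.

If $p\nmid\ell$, then either $p=k$, or $p=2$ and $k=4$. In both cases $p\ge2$ and $p\mid k$. Hence $p$ divides $\ell-s$, and $\ell-s>7k^2>(a-1)(b-1)/p$. Proposition~\ref{prop:coin} gives $\ell-s=xa+yb$ with $x,y\geq0$. We take $x$ links of order $a$ and $y$ links of order $b$ as before, together with $\mathcal L$.

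Either way we have disjoint links of total order $\ell$, and Observation~\ref{obs:join} turns them into a cycle of length $\ell$.
\end{proof}

\end{document}
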